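# Extremes of differences of chi-type processes: the complete phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact tail asymptotics of $\sup_{[0,T]}(|X|^\kappa-|Y|^\nu)$ for all $\kappa,\nu>0$, when the components of $X$ and $Y$ are independent stationary Gaussian processes with arbitrary Pickands exponents. This extends a theorem of Albin, Hashorva, Ji and Ling and corrects it in two regimes. In one, the tail is governed by the zero set of $Y$. In the other, a logarithmic factor appears. For the latter we prove exact asymptotics for hitting a small ball in the critical dimension, without assuming local nondeterminism.

## 1. Results

Let $X=(X_1,\dots,X_m)$ and $Y=(Y_1,\dots,Y_k)$, with $m\ge1$ and $k\ge0$. All components are independent, centred, stationary Gaussian processes with continuous paths and unit variance. Their correlation functions $r_i,\rho_j$ are less than 1 away from the origin, and
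$$1-r_i(t)\sim a_i|t|^{\alpha_i},\qquad 2(1-\rho_j(t))\sim c_j^2|t|^{2H_j}\qquad(t\to0),\tag{1}$$
where $a_i,c_j>0$, $\alpha_i\in(0,2]$ and $H_j\in(0,1]$. Nothing else is assumed. Since $\rho_j(t)=-1$ would force $\rho_j(2t)=1$, we have $1-\rho_j(t)^2\asymp|t|^{2H_j}$ on bounded sets, and similarly for $r_i$.

Label the components so that $\alpha:=\min_i\alpha_i=\alpha_1$. Fix $T,\kappa,\nu>0$ and put
$$\zeta=|X|^\kappa-|Y|^\nu,\quad P_T(u)=P\Big(\sup_{[0,T]}\zeta>u\Big),\quad v=u^{1/\kappa},\quad \Psi=P(|X(0)|>v).$$

### Previous work

For $k=0$ see [1, 10]. Albin, Hashorva, Ji and Ling [2, Theorem 2.1] treat $\nu=\kappa$ and $\alpha_i=2H_j=\alpha$. They state that
$$P_T(u)\sim \mathrm{const}\cdot T\,v^{(2/\alpha)\max(1,\,2/\kappa-1)}P(\zeta(0)>u),\tag{2}$$
with a positive constant. The Gaussian chaos results of Piterbarg [11] and Bai [3] concern smooth homogeneous functions with a nondegenerate maximum on the sphere. For $|x|^\kappa-|y|^\kappa$ with $k\ge1$, this means $\kappa=2$. Recent vector-valued results such as [8] concern orthant-type events.

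Formula (2) cannot hold for all $\kappa<1$. For $m=k=\alpha=1$ and $\kappa=1/2$, its right side has order $v^3\Psi$, whereas $\zeta\le|X|^\kappa$ and Pickands' theorem give $P_T(u)=O(v^2\Psi)$. The gap is in [2, Lemma 3.3], which uses decorrelation of $X$ on a time scale where, for $\kappa<1$, $X$ does not decorrelate.

### The main theorem

Let $O$ be uniform on the unit sphere of $\mathbb R^m$, and let $\beta_i$ be standard fractional Brownian motions (fBm) of index $\alpha/2$. All limiting random objects are independent. Put
$$W_0(t)=\sum_{i:\alpha_i=\alpha}\big(\sqrt{2a_i}\,O_i\beta_i(t)-a_iO_i^2t^\alpha\big).$$
For $\kappa<2$ define
$$\varepsilon=v^{-(2-\kappa)/\nu},\qquad h_0=\frac{\alpha(2-\kappa)}{2\nu},\qquad h=\max\Big\{x\le h_0:\sum_{j:H_j<x}H_j\le1\Big\},\tag{3}$$
$$R=\{j:H_j<h\},\qquad d=|R|,\qquad Q=\sum_{j\in R}H_j\le1.$$
Let $W=W_0$ if $h=h_0$, and $W=0$ otherwise. Let $B_j$ be $c_j$ times a standard fBm of index $H_j$ if $H_j\le h$, and $B_j=0$ otherwise. With $\sup\emptyset=0$, set
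$$\mathcal H(S)=\int_{\mathbb R^k}E\sup_{\substack{0\le t\le S\\ y_R+B_R(t)=0}}\exp\Big(W(t)-\tfrac1\kappa|y_{R^c}+B_{R^c}(t)|^\nu\Big)dy .$$
An integral over $\mathbb R^0$ means evaluation at 0.

**Theorem 1.** As $u\to\infty$, the following hold.

(i) If $\kappa<2$, and $Q<1$ or $d=1$, then $\mathcal H=\lim_{S\to\infty}\mathcal H(S)/S$ exists in $(0,\infty)$, and
$$P_T(u)\sim T(2\pi)^{-k/2}\,\mathcal H\,\varepsilon^{\,k-d-(1-Q)/h}\,\Psi .$$

(ii) If $\kappa<2$, $Q=1$ and $d\ge2$, then, with $\bar H=\max_{j\in R}H_j$,
$$P_T(u)\sim \frac{T\prod_{j\in R}c_j}{(1/\bar H-1/h)\log(1/\varepsilon)}\Big(\frac{\varepsilon}{\sqrt{2\pi}}\Big)^{k-d}\,\Psi\int_{\mathbb R^{k-d}}e^{-|y|^\nu/\kappa}dy .$$

(iii) If $\kappa\ge2$, then, with $\mathcal P_\alpha$ the classical Pickands constant,
$$P_T(u)\sim T\,\mathcal P_\alpha\,E\Big[\Big(\sum_{i:\alpha_i=\alpha}a_iO_i^2\Big)^{1/\alpha}\Big]v^{2/\alpha}P(\zeta(0)>u).$$

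**Corollary 2.** In the setting of [2], let $\kappa<1$ and $k\ge1$. Then
$$\frac{P_T(u)}{T\Psi}\sim\begin{cases}(2\pi)^{-k/2}\mathcal H\,v^{(2/\kappa-1)(2/\alpha-k)},&k\alpha>2,\\[3pt] \dfrac{\kappa\,c_1\cdots c_k}{2k(1-\kappa)\log v},&k\alpha=2,\ k\ge2,\\[8pt] (2\pi)^{-k/2}\mathcal H\,v^{2/\alpha-k},&k\alpha<2\text{ or }k=1.\end{cases}$$
For $k=\alpha=1$ we have $\mathcal H=\sqrt2\,c_1E\big[(\sum_ia_iO_i^2)^{1/2}\big]$.

Since $P(\zeta(0)>u)\asymp\varepsilon^k\Psi$, formula (2) predicts the order in the first line throughout. It therefore fails whenever $\kappa<1$, $\alpha<2$ and $1\le k\le2/\alpha$.

The proof of (ii) also gives the following.

**Theorem 3.** If $k\ge2$ and $\sum_jH_j=1$, then
$$P\Big(\min_{[0,T]}|Y|\le\varepsilon\Big)\sim\frac{T\,c_1\cdots c_k\,\max_jH_j}{\log(1/\varepsilon)},\qquad\varepsilon\downarrow0.$$

The analogue for planar Brownian motion is classical [12]. For non-Markov Gaussian processes in the critical dimension, the results I know give polarity of points and Hausdorff measure bounds [6, 7, 13], but no hitting asymptotics.

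To my knowledge, the new results are Theorem 1 for unequal exponents or powers, the corrected regimes of Corollary 2, and Theorem 3.

The proofs use Pickands' double-sum method [10] and Berman's Fourier approach to local times [4]. Proposition 5 is a rare-event version of the Kallianpur–Robbins law, proved for fBm by Kôno [9]. Proposition 6 adapts Talagrand's idea of studying sojourn times in independent frequency bands [13]; see also [7].

Below, $C$ and $b$ are positive constants that may change from line to line. Bounds on Gaussian suprema come from Dudley's entropy bound and the Borell–TIS inequality.

## 2. A substitute for local nondeterminism

In this section $Y$ is a single component with index $H<1$, and $\|\cdot\|$ is the $L^2(P)$ norm. By (1) and the standard truncation inequalities, its spectral measure $F$ satisfies
$$F(|\lambda|>1/x)\le Cx^{2H},\qquad\int_{|\lambda|\le1/x}\lambda^2\,dF\le Cx^{2H-2}\qquad(0<x\le1).$$
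Splitting $Y$ at frequency $1/x$ therefore gives independent parts with
$$\|Y^{\rm high}(t)\|\le Cx^H,\qquad\|Y^{\rm low}(t)-Y^{\rm low}(t')\|\le C|t-t'|x^{H-1}.\tag{4}$$
Let $\xi,\xi'$ be increments over any two intervals of lengths at most $x$ and $x'$, where $x\le x'\le1$. Splitting at frequency $(xx')^{-1/2}$ gives
$$|E\xi\xi'|\le C(xx')^H(x/x')^{\min(H,1-H)/2}.\tag{5}$$
The same proof works for $\xi'=Y(t)$ with $x'=1$, and for increments of fBm.

Write $\Delta(t,x)$ for $Y(t+x)-Y(t)$ divided by its norm.

**Lemma 4.**

(a) For every subspace $V\subset L^2(P)$ of dimension at most $p$, and every $x>0$,
$$|\{t\in[0,1]:\operatorname{dist}(Y(t),V)\le x^H\}|\le C_px.$$

(b) Given $K>1$ and $\delta>0$, there is $M$ such that, for all small $x$, all unit vectors $\xi$ and all intervals $J$ with $|J|\ge Mx$,
$$\Big|\Big\{t\in J:\sup_{x/K\le x'\le Kx}|E\,\xi\Delta(t,x')|>\tfrac12\Big\}\Big|\le\delta|J|.$$

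*Proof.* (a) Let $K$ be a large integer. If the bound fails with $C_p=4K^{p+1}$, the set contains $2K^p$ points that are $Kx$-separated. Record the two extreme points, divide the interval between them into $K$ equal parts, keep the most populated part, and repeat. This gives $p+1$ pairs whose distances decrease by a factor of at least $K$ at each step.

By (5), the corresponding normalized increments have Gram matrix arbitrarily close to the identity when $K$ is large. Each lies within $CK^{-H}$ of $V$. Their projections onto $V$ are thus linearly independent, a contradiction.

(b) We have $\|\Delta(t,x')-\Delta(t,x'')\|\le C|x'/x''-1|^H$. It therefore suffices to treat finitely many ratios $x'/x$, with threshold $1/4$.

For fixed $N$, the Gram matrix of $\Delta(t+ix',x')$, $0\le i<N$, converges as $x\to0$ to that of fractional Gaussian noise. The latter has operator norm $o(N)$, because its correlations tend to zero. So the average of $(E\,\xi\Delta(t,x'))^2$ over any interval of length $Nx'$ is arbitrarily small when $N$ is large and $x$ is small. Apply Chebyshev's inequality. ∎

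## 3. The critical dimension

Let $Z=(Y_1,\dots,Y_d)$, with $d\ge2$ and $\sum_{j\le d}H_j=1$. Put $\bar c=\prod_{j\le d}c_j$ and $\bar H=\max_{j\le d}H_j<1$. Write $\ell(\Gamma,J)=|\{t\in J:Z(t)\in\Gamma\}|$.

For a box $\Gamma=\prod_j[-\varepsilon_j,\varepsilon_j]$ and a time $q$, define
$$s=\max_j\varepsilon_j^{1/H_j},\quad n=\log\frac qs,\quad\mu=\frac{\bar cq}{n},\quad G=\frac{|\Gamma|\,n}{(2\pi)^{d/2}\bar c},\quad L=\frac{\ell(\Gamma,[0,q])}{G}.$$

**Proposition 5.** If $q\to0$ and $n\to\infty$, then for each $y>0$,
$$P(L>y)\sim e^{-y}\mu,\qquad E\min(L,y)\sim(1-e^{-y})\mu.$$

*Proof.* We show that $EL^p\sim p!\,\mu$ for all $p\ge1$. The size-biased law of $L$ then converges to $xe^{-x}dx$, and both claims follow. The case $p=1$ is immediate.

For $D\subset[0,q]^p$ put
$$\mathsf m_p(D)=G^{-p}\int_DP(Z(t_1),\dots,Z(t_p)\in\Gamma)\,dt.$$

*Step 1: adding a point.* Let $g(x)=\prod_j\min(1,\varepsilon_jx^{-H_j})$. For $x\ge s$ we have $g(x)=2^{-d}|\Gamma|/x$. Dropping a factor whose index attains $s$ shows that $\int_0^sg\le C|\Gamma|$. Hence $\int_0^qg\le CG$.

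Given $Z(t_1),\dots,Z(t_p)$, the probability that $Z(t)\in\Gamma$ is at most $g(x(t))$, where
$$x(t)=\min_j\operatorname{dist}\big(Y_j(t),\operatorname{span}_iY_j(t_i)\big)^{1/H_j}.$$
Since $g$ is nonincreasing, Lemma 4(a) gives $\int_0^qg(x(t))\,dt\le C_pG$. Thus
$$\mathsf m_{p+1}(D\times[0,q])\le C_p\,\mathsf m_p(D).\tag{6}$$

*Step 2: good tuples.* Let $t_1<\dots<t_p$ have gaps $x_i=t_{i+1}-t_i$. Call the tuple *good* if every gap is at least $Ks$ and no two gaps have ratio in $[1/K,K]$. For each component consider the vector
$$\big(Y_j(t_1),\Delta_j(t_1,x_1),\dots,\Delta_j(t_{p-1},x_{p-1})\big).\tag{7}$$
On good tuples, its covariance is close to the identity by (5). Its entries are close to zero when all $Z(t_i)\in\Gamma$. A change of variables gives
$$P(Z(t_1),\dots,Z(t_p)\in\Gamma)=(1+\theta)\big((2\pi)^{-d/2}|\Gamma|\big)^p\prod_i(\bar cx_i)^{-1},$$
where $\theta\to0$ uniformly as $q\to0$ and then $K\to\infty$.

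For fixed $K$, the integral of $\prod x_i^{-1}$ over good tuples is asymptotic to $qn^{p-1}$. Their mass divided by $\mu$ therefore tends to 1 in this iterated limit.

*Step 3: other tuples.* It remains to show that, for fixed $K$, the other ordered tuples have mass $o(\mu)$. By symmetry and (6), it suffices to consider:

- pairs with gap less than $Ks$;
- triples with all gaps at least $Ks$ and $x_1/x_2\in[1/K,K]$;
- quadruples with all gaps at least $Ks$ and $x_1/x_3\in[1/K,K]$.

The pairs have mass at most $C\mu G^{-1}\int_0^{Ks}g=O(\mu/n)$.

Fix $\delta>0$, and take $M$ from Lemma 4(b) for all components. Call a quadruple *resonant* if $x_2>Mx_1$ and $|E\Delta_j(t_1,x_1)\Delta_j(t_3,x_3)|>1/2$ for some $j$.

For the triples and the nonresonant quadruples, the covariance determinant of (7) is bounded below for small $q$. Indeed, along any sequence with $q\to0$, pass to a subsequence on which the covariance converges and all gap ratios converge in $[0,\infty]$. By (5), the limit is block diagonal, with one block for $Y_j(t_1)$ and one for each class of comparable gaps. If the intervals of a class are at distances bounded by a multiple of their lengths, the block is a correlation matrix of nonoverlapping fBm increments, and is nonsingular. The only other possibility is the class $\{x_1,x_3\}$ with $x_2/x_1\to\infty$. Its off-diagonal entry has modulus at most $1/2$.

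For these tuples the probability is therefore at most $C|\Gamma|^p\prod x_i^{-1}$. Since two gaps are comparable, their mass is $O(\mu/n)$.

Finally, let $D$ be the set of initial triples of resonant quadruples. For fixed $t_1,t_2$, the permitted $x_2$ occupy a fraction at most $d\delta$ of each interval $[x,2x]$ with $x\ge Mx_1$. So $\int dx_2/x_2\le C\delta n$ over these values. The determinant bound above holds for all triples, and gives $\mathsf m_3(D)\le C\delta\mu$ with $C$ independent of $\delta$. By (6), the resonant quadruples have mass at most $C\delta\mu$. Let $\delta\to0$. ∎

The next result shows that visits with very short sojourn time do not contribute.

**Proposition 6.** If also $\liminf n/\log(1/s)>0$, then
$$P(Z(t)\in\Gamma\text{ for some }t\in[0,q])\sim\mu.$$

*Proof.* Proposition 5 gives the lower bound. For the upper bound put $\Gamma(x)=\prod_j[-x^{H_j},x^{H_j}]$, so that $|\Gamma(x)|=2^dx$ and $\Gamma\subset\Gamma(s)$. Call a quantity *negligible* if it is $O(s^M)$ for every $M$. Note that $n\asymp\log(1/s)$.

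*Step 1: frequency bands.* Let $A=4/(1-\bar H)$ and fix $\gamma\in(0,1/A)$. For $i\ge-1$ put
$$n_i=\gamma nA^{-i},\qquad z_i=se^{n_i/2},\qquad s_i=se^{n_i},\qquad q_i=se^{2n_i}.$$
Let $N$ be the first index with $n_N<\sqrt n$. For $0\le i<N$, let $\Gamma_i=\Gamma(s_i)$, and let $Z^i$ be the part of $Z$ with frequencies $1/z_{i-1}<|\lambda|\le1/z_i$. These processes are independent.

By (4), for $t\in[0,q_i]$ the $j$th component of $(Z-Z^i)(t)-(Z-Z^i)(0)$ has standard deviation at most
$$C\big(z_i^{H_j}+q_iz_{i-1}^{H_j-1}\big)\le Cs_i^{H_j}e^{-H_j\sqrt n/2}.$$
Its expected supremum is at most $C\sqrt n$ times the right side. So, outside an event of negligible probability,
$$Z(t)-Z(0)-\big(Z^i(t)-Z^i(0)\big)\in\tfrac14\Gamma_i\qquad(0\le t\le q_i,\ 0\le i<N).\tag{8}$$

*Step 2: short sojourns in one band.* Fix $\delta_0,\delta>0$. Put $\delta_i=\delta$ for $i\ge1$, and $y_i=\delta_in_is_i$. Define the independent events
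$$\mathcal T_i=\Big\{\big|\{t\in[0,q_i]:Z^i(t)-Z^i(0)\in\tfrac12\Gamma_i\}\big|\le y_i\Big\}.$$
We claim that eventually, for all $i<N$,
$$P(\mathcal T_i)\le C_0\delta_i,\tag{9}$$
with $C_0$ independent of $\gamma,\delta_0,\delta$.

Write $\ell_i=\ell(\frac18\Gamma_i,[0,q_i])$. Then
$$\min(\ell_i,y_i)=\int_0^{q_i}\mathbf 1\{Z(t)\in\tfrac18\Gamma_i,\ \ell(\tfrac18\Gamma_i,[t,q_i])\le y_i\}\,dt.$$
Stationarity and Proposition 5 give
$$P(Z(0)\in\tfrac18\Gamma_i,\ \ell_i\le y_i)\le q_i^{-1}E\min(\ell_i,y_i)\le C\delta_is_i.$$
This is uniform in $i$, because Proposition 5 holds along every admissible sequence.

Under (8), the event on the left contains $\mathcal T_i\cap\{Z(0)\in\frac18\Gamma_i\}$. Moreover, $Z(0)-Z^i(0)$ is independent of $Z^i$, and $Z^i(0)\to0$ in $L^2$ uniformly in $i$. So this intersection has probability at least $bs_i(P(\mathcal T_i)-o(1))$. This proves (9).

*Step 3: several bands.* Let $a=1/\min_jH_j$, and choose $\delta$ so that $C_0\delta=A^{-2a-4}$. Put $\Gamma_N=2\Gamma(s)$. For $1\le i\le N$ let
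$$D_i=\{t\in[0,2q]:Z(t)\in\Gamma_i,\ \ \ell(\Gamma_l,[t,t+q_l])\le y_l\text{ for all }0\le l<i\}.$$
Under (8), $0\in D_i$ implies $\mathcal T_0,\dots,\mathcal T_{i-1}$. The part of $Z(0)$ with frequencies at most $1/z_{-1}$ is independent of all the bands and has a uniformly bounded density. Conditioning on the bands and using stationarity, we get
$$E|D_i|\le Cq|\Gamma_i|\,\delta_0A^{-(2a+4)(i-1)}+\text{negligible}.\tag{10}$$

*Step 4: classification of visits.* Suppose $Z(t_0)\in\Gamma(s)$ for some $t_0\in[0,q]$. Let $i$ be the first index in $\{0,\dots,N-1\}$ with $\ell(\Gamma_i,[t_0,t_0+2q_i])>y_i$. Set $i=N$ if there is none.

If $i=0$, then $\ell(\Gamma_0,[0,q+2q_0])>y_0$. By Proposition 5, this has probability at most $(1+o(1))\mu/(1-\gamma)$.

If $1\le i<N$, then $|D_i|>y_i$, since $2q_i\le q_l$ for $l<i$. By Markov's inequality and (10), these cases together have probability at most $C\delta_0q/(\gamma n)+o(\mu)$.

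Outside an event of negligible probability, all increments of $Z$ in $[0,2q]$ over times at most $sn^{-a}$ lie in $\Gamma(s)$. Then $i=N$ implies $|D_N|\ge sn^{-a}$. Since $A^{-N}<1/(\gamma\sqrt n)$, (10) bounds the probability of this by $O(q/n^2)$.

Let $\delta_0\to0$ and then $\gamma\to0$. ∎

**Proof of Theorem 3.** Take $d=k$. We may replace the ball by $\Gamma=[-\varepsilon,\varepsilon]^d$. Let $L_l$ be the analogue of $L$ on $[lq,(l+1)q]$, and put $\mathcal G_l=\{L_l>\delta\}$. On bounded time intervals, the density of $(Z(t),Z(t'))$ is at most $C/|t-t'|$. Hence
$$P(\mathcal G_0\cap\mathcal G_l)\le\delta^{-2}EL_0L_l\le\frac{Cq}{\delta^2n^2l},\qquad1\le l\le T/q.\tag{11}$$
Put $n_*=\bar H^{-1}\log(1/\varepsilon)$ and $q=e^{-\gamma n_*}$, with $0<\gamma<1/2$. Then $n=(1-\gamma)n_*$.

Divide the hitting probability by $T\bar c/n_*$. By Proposition 6 and the union bound, the upper limit is at most $1/(1-\gamma)$. By Proposition 5, (11) and Bonferroni's inequality, the lower limit is at least $e^{-\delta}-C\gamma/\delta^2$. Let $\gamma\to0$ and then $\delta\to0$. ∎

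## 4. Stability of the range of fBm

When $d\ge2$, uniform convergence of paths does not by itself preserve the event of hitting a point. We need the following lemma.

**Lemma 7.** Let $B=(B_1,\dots,B_d)$ consist of positive multiples of independent fBms, with $Q=\sum H_j<1$ or $d=1$. Let $B^n$ be centred continuous Gaussian processes with independent components. Suppose that $B^n\to B$ uniformly on $[0,S]$ a.s., and that
$$\operatorname{Var}(B^n_j(t)-B^n_j(t'))\ge b|t-t'|^{2H_j}.$$
Then $B([0,S])$ has positive volume a.s. Moreover, along a subsequence, the following holds for almost every $(\omega,y)$. For every nondegenerate closed interval $J\subset[0,S]$ with rational endpoints, $y\in B(J)$ implies $y\in B^n(J)$ for all large $n$.

*Proof.* For $d=1$, use the intermediate value theorem. Suppose $Q<1$.

The Fourier transforms of the occupation measures of $B^n$ and $B$ on $J$ have second moments at most
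$$\int_J\int_J\exp\Big(-b\sum_j\xi_j^2|t-t'|^{2H_j}\Big)dt\,dt'.\tag{12}$$
The integral of (12) over $\xi\in\mathbb R^d$ is $C|J|^{2-Q}$. So there are occupation densities $f_J^n,f_J\in L^2$, and dominated convergence gives $E\|f^n_J-f_J\|_2^2\to0$. Take a subsequence converging almost everywhere for all rational $J$. Since $f^n_J=0$ a.e. outside $B^n(J)$, it remains to prove:
$$\text{a.s., }f_J>0\text{ a.e. on }B(J).\tag{13}$$

By scaling, take $J=[0,1]$. For a dyadic chain $J=I_0\supset\dots\supset I_N$ with $|I_i|=2^{-i}$, put $I_i'=I_{i-1}\setminus I_i$ and
$$U_i=|I_i'|^{Q-2}\|f_{I_i'}\|_2^2,\qquad V_i=\sum_j2^{iH_j}\operatorname{osc}_{I_{i-1}}B_j.$$

By the Mandelbrot–Van Ness representation, an increment of $B_j$ over $[t,t']$ has conditional variance at least $b|t-t'|^{2H_j}$ given the past at time $t$. Thus (12) also holds conditionally, and $E[U_i\mid\text{past at }\inf I_i']\le C$. The intervals $I_i'$ are disjoint. Conditioning in time order gives
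$$P(U_i>K\text{ for at least }N/2\text{ indices})\le2^N(C/K)^{N/2}.$$

The sum $\sum_iV_i$ is a supremum of centred Gaussian variables. Its mean is at most $CN$, and by (5) the variances are at most $CN$. For large $K$,
$$P\Big(\sum_iV_i>KN/4\Big)\le e^{-bK^2N}.$$

Choose $K$ so that both bounds are at most $4^{-N}$. There are $2^N$ chains. By Borel–Cantelli, a.s. every infinite chain has infinitely many $i$ with $U_i,V_i\le K$.

For such $i$, Cauchy–Schwarz gives $|\{f_{I_i'}>0\}|\ge2^{-iQ}/K$. If the chain shrinks to $t$, this set lies, up to a null set, in $\{f_J>0\}$ and in the box
$$B(t)+K\prod_j[-2^{-iH_j},2^{-iH_j}],$$
which has volume $(2K)^d2^{-iQ}$. So no point of $B(J)$ is a density point of $\{f_J=0\}$ with respect to these boxes. They are balls of a metric for which Lebesgue measure is doubling, and the density theorem gives (13). ∎

## 5. Exceedances on short intervals

Put
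$$\chi(t)=v(|X(t)|-v),\qquad\Lambda(y)=v\big((v^\kappa+|y|^\nu)^{1/\kappa}-v\big).$$
Then $\zeta(t)>u$ exactly when $\chi(t)>\Lambda(Y(t))$. Let $\mathcal A(I)=\{\sup_I\zeta>u\}$. Throughout this section $I=[0,S\tau]$, where $S$ is a fixed positive integer and $\tau\le v^{-2/\alpha}$.

### Estimates for $X$

Let $O(t)=X(t)/|X(t)|$ and $U_i(t)=X_i(t)-r_i(t)X_i(0)$. Then $\chi(0)$, $O(0)$ and $U$ are independent. The density of $\chi(0)$ is $(1+o(1))\Psi e^{-x}$, locally uniformly in $x$. From $P(|X(0)|>x)\asymp(1+x)^{m-2}e^{-x^2/2}$ we get
$$P(\chi(0)>z)\le C\Psi\max(e^{-z/2},e^{-2z}),\qquad z\in\mathbb R.$$

The variable $U^*=v\sup_I|U|$ has uniformly Gaussian tails, and $\sup_I\chi\le\chi(0)+U^*$. Put $\Xi=|\chi(0)|+U^*$ and $\mathcal E=\{\chi(0)+U^*>0\}$. On $\mathcal E\cap\{\Xi\ge z\}$, either $\chi(0)\ge z/2$ or $U^*\ge z/2$. Conditioning on $U^*$ in the second case gives
$$P(\mathcal E,\ \Xi\ge z)\le C\Psi e^{-z/4},\qquad z\ge0.\tag{14}$$

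Let $\mathcal O_t=\{|O_1(t)|\ge\delta\}$. For $0<t\le T$ and $0\le z\le v^2/2$,
$$P(\chi(0)>-z,\ \chi(t)>-z,\ \mathcal O_0\cap\mathcal O_t)\le C\Psi\exp(2z-b_\delta v^2t^\alpha).\tag{15}$$
Indeed, by exchangeability we may assume $|X(t)|\ge|X(0)|$, at the cost of a factor 2. Then
$$|U(t)|\ge|X(0)|\Big(1-\sqrt{1-\delta^2(1-r_1(t)^2)}\Big)\ge b_\delta vt^\alpha.$$
The components of $U(t)$ have variances at most $Ct^\alpha$, which proves (15).

### Estimates for $Y$

For the rest of this section let $\kappa<2$. We allow any $h\in(0,h_0]$, and define $R,d,Q,B,W,\mathcal H(S)$ from it as before. Put
$$\tau=\varepsilon^{1/h},\quad w_j=\max(\varepsilon,\tau^{H_j}),\quad\bar w=\prod_jw_j,\quad\Pi=(2\pi)^{-k/2}\bar w\Psi.$$
Note that $\varepsilon^{1/h_0}=v^{-2/\alpha}$. Since $\Lambda(\varepsilon y)=v^2((1+|y|^\nu/v^2)^{1/\kappa}-1)$,
$$\Lambda(\varepsilon y)\to|y|^\nu/\kappa\ \text{ locally uniformly},\qquad\Lambda(\varepsilon y)\ge|y|^{\nu/2}-1\quad(v\ge1).\tag{16}$$

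Let $|y|_w=\max_j|y_j|/w_j$, $D=\inf_I|Y|_w$ and $\Omega=\sup_I|Y-Y(0)|_w$. Primes denote the same quantities for the processes shifted by $t\in(0,T]$. For $z\ge1$ and $x\ge0$,
$$P(D\le z,\ \Omega\ge x)\le C\bar wz^ke^{-bx^2},\tag{17}$$
$$P(D\le z,\ D'\le z)\le C\bar wz^{2k}\prod_j\min(1,w_jt^{-H_j}).\tag{18}$$

To prove these, let $\xi$ be a standard Gaussian vector of dimension at most $2k$ in the Gaussian space of $Y$. Regression gives $\Omega\vee\Omega'\le\Omega^\perp+C|\xi|$, where $\Omega^\perp$ is independent of $\xi$ and has uniformly Gaussian tails. So, for Borel sets $F$,
$$P(\xi\in F,\ \Omega\vee\Omega'\ge x)\le C|F|e^{-bx^2}.$$
For (17), take $\xi=Y(0)$. For (18), append the standardized residuals $Y_j(t)-\rho_j(t)Y_j(0)$ for those $j$ with $w_j<t^{H_j}$. Use $|Y(0)|_w\le D+\Omega$ and $|Y(t)|_w\le D'+\Omega'$, and sum over the integer part of $\Omega\vee\Omega'$.

By (16), $\mathcal A(I)$ implies $\mathcal E$ and $D\le(1+\Xi)^{2/\nu}$. Thus
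$$P(\mathcal A(I)\mid X)\le C\bar w(1+\Xi)^{2k/\nu}\mathbf 1_{\mathcal E}.\tag{19}$$
Together with (14) and (17), this gives
$$P(\mathcal A(I),\ \Xi\vee\Omega\ge z)\le C\Pi e^{-bz},\qquad P(\mathcal A(I)\setminus\mathcal O_0)\le C\Pi\,P(|O_1|<\delta).\tag{20}$$

**Lemma 8.** If $Q<1$ or $d=1$, then $P(\mathcal A(I))/\Pi\to\mathcal H(S)\in(0,\infty)$.

*Proof.* Write $x=\chi(0)$, $y_j=Y_j(0)/w_j$, and
$$Y_j(\tau t)=\rho_j(\tau t)\,w_j\,(y_j+B^u_j(t)).$$
The pair $(x,y)$ is independent of $(O(0),U,B^u)$. Its density is $(1+o(1))\Pi e^{-x}$ on compact sets. By (20), it suffices to work with $(x,y)$ in a compact set, and the resulting limit is finite.

By (1), covariances converge and Kolmogorov's tightness criterion applies. So, in law in $C[0,S]$, we have $B^u\to B$. Likewise $vU_i(\tau\cdot)\to\sqrt{2a_i}\beta_i$ if $h=h_0$ and $\alpha_i=\alpha$, and it tends to zero otherwise. Along any sequence $u\to\infty$, use Skorokhod's representation to make this convergence almost sure. Expanding the norm of
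$$X_i(\tau t)=(v+x/v)r_i(\tau t)O_i(0)+U_i(\tau t),\qquad i\le m,$$
gives $\chi(\tau t)\to x+W(t)$ uniformly.

For $j\in R$,
$$\operatorname{Var}(B_j^u(t)-B_j^u(t'))\ge w_j^{-2}\big(1-\rho_j(\tau(t-t'))^2\big)\ge b|t-t'|^{2H_j}.$$
If $R\ne\emptyset$, pass to the subsequence given by Lemma 7 for $B^u_R$. Let
$$M(y)=\max\{W(t)-|y_{R^c}+B_{R^c}(t)|^\nu/\kappa:\ t\in[0,S],\ y_R+B_R(t)=0\},$$
with $M(y)=-\infty$ if there is no such $t$.

Suppose that exceedances occur along a subsequence at times $\tau t_u$, with $t_u\to t$. By (16), $Y(\tau t_u)/\varepsilon$ is bounded. Since $w_j/\varepsilon\to\infty$ for $j\in R$, we get $y_R+B_R(t)=0$. Since $w_j=\varepsilon$ for $j\notin R$, we then get $x+M(y)\ge0$.

Conversely, suppose that $x+M(y)>0$. By Lemma 7, outside a null set, $y_R+B^u_R$ eventually vanishes somewhere in any rational interval containing a maximizer. So $\mathcal A(I)$ eventually occurs.

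Thus $\mathbf 1_{\mathcal A(I)}\to\mathbf 1\{x+M(y)>0\}$ almost everywhere. Integrating against $e^{-x}dx\,dy$ and taking expectations gives $\mathcal H(S)$. It is positive because $B_R([0,S])$ has positive volume. ∎

## 6. Proof of Theorem 1

For (i) and (ii), $h$ is given by (3). By its definition,
$$h<h_0\quad\Longrightarrow\quad Q':=\sum_{j:H_j\le h}H_j>1,\ \text{ and }H_j=h\text{ for some }j.\tag{21}$$

### Part (i)

Let $\mathcal A_l=\mathcal A([l\tau,(l+1)\tau])\cap\mathcal O_{l\tau}$. We claim that there is a summable sequence $\omega_\delta$, independent of $u$, such that
$$P(\mathcal A_0\cap\mathcal A_l)\le\Pi\,\omega_\delta(l),\qquad1\le l\le T/\tau.\tag{22}$$

If $h=h_0$, split according to whether $\Xi\vee\Xi'\ge z$. By (15), (19) and (20), the probability is at most
$$C\Pi\big(e^{-bz}+(1+z)^{2k/\nu}e^{2z-b_\delta l^\alpha}\big).$$
Take $z$ to be a small multiple of $l^\alpha$.

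If $h<h_0$, condition on $X$ and apply (18) with $z=(1+\Xi\vee\Xi')^{2/\nu}$. By (14), the probability is at most $C\Pi l^{-Q'}$. This is summable by (21), so (22) holds.

Lemma 8 and the union bound give, for every integer $S\ge1$,
$$\limsup_{u\to\infty}\frac{\tau P_T(u)}{T\Pi}\le\frac{\mathcal H(S)}S.$$
For the lower bound, use blocks of length $S\tau$ separated by gaps of length $N\tau$. To each block attach the union of its $S$ events $\mathcal A_l$. Bonferroni's inequality, (20) and (22) give
$$\liminf_{u\to\infty}\frac{\tau P_T(u)}{T\Pi}\ge\frac S{S+N}\Big(\frac{\mathcal H(S)}S-CP(|O_1|<\delta)-\sum_{l\ge N}\omega_\delta(l)\Big),$$
with $C$ independent of $S,N,\delta$.

Taking $S=1$, then $\delta$ small and $N$ large, shows that the lower limit is positive. Letting instead $S\to\infty$, $N\to\infty$ and $\delta\to0$, in that order, shows that $\mathcal H$ exists and equals both limits. Integer $S$ suffice because $\mathcal H(S)$ is monotone. Finally, $\bar w/\tau=\varepsilon^{k-d-(1-Q)/h}$.

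### Part (ii)

Write $Z=Y_R$ and $V=Y_{R^c}$. Fix $\gamma\in(0,1/2)$ and put
$$n_*=(1/\bar H-1/h)\log(1/\varepsilon),\qquad q=\tau e^{-\gamma n_*},$$
$$\Pi_*=(\varepsilon/\sqrt{2\pi})^{k-d}\Psi,\qquad\mathcal J=\int_{\mathbb R^{k-d}}e^{-|y|^\nu/\kappa}dy.$$
Then $q=\varepsilon^{1/h'}$ for some $h'<h$. Apply Lemma 8 to $(X,V)$ with $h'$ in place of $h$. There $R$ is empty and $B=W=0$, so
$$P\Big(\sup_{[0,q]}(|X|^\kappa-|V|^\nu)>u\Big)\sim\mathcal J\Pi_*.\tag{23}$$

*Upper bound.* By (14) and (16), the probability of an exceedance in $[0,q]$ at a time when $|Z|>\varepsilon n_*^{4/\nu}$ is at most $C\Psi e^{-n_*^2/4}=o(q\Pi_*/n_*)$.

Any other exceedance requires the event in (23) and the independent event that $Z$ visits the cube of half-side $\varepsilon n_*^{4/\nu}$. Proposition 6 applies to this cube with $n\sim(1-\gamma)n_*$. The union bound gives
$$\limsup_{u\to\infty}\frac{n_*P_T(u)}{T\bar c\,\Pi_*}\le\frac{\mathcal J}{1-\gamma}.$$

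*Lower bound.* Define $\mathcal G_l$ as in (11), for the cube of half-side $\varepsilon/n_*$. Again $n\sim(1-\gamma)n_*$. Let $\mathcal F_l$ be the event that $\mathcal O_{lq}$ holds, that $|V(lq)|\le\varepsilon/\delta$, and that
$$|X(t)|^\kappa-\big(|V(t)|^2+d\varepsilon^2/n_*^2\big)^{\nu/2}>u\quad\text{for all }t\in[lq,(l+1)q].$$
The two families of events are independent, and $\mathcal F_l\cap\mathcal G_l$ forces an exceedance. The uniform convergence in the proof of Lemma 8 and Fatou's lemma give
$$\liminf\frac{P(\mathcal F_0)}{\Pi_*}\ge\mathcal J_\delta:=P(|O_1|\ge\delta)\int_{|y|\le1/\delta}e^{-|y|^\nu/\kappa}dy.$$

Also, with $C_\delta$ independent of $\gamma$,
$$P(\mathcal F_0\cap\mathcal F_l)\le C_\delta\Pi_*\min\big(1,(lq/\tau)^{-h}\big),\qquad 1\le l\le T/q.$$
For $h=h_0$ this follows from (15) with $z=0$. For $h<h_0$, (21) provides a component of $V$ with index $h$. Given its value at 0, the probability that its modulus at $lq$ is at most $\varepsilon/\delta$ is bounded by $C_\delta\varepsilon(lq)^{-h}=C_\delta(lq/\tau)^{-h}$.

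Combine this with (11) and
$$\sum_{l\ge1}l^{-1}\min\big(1,(lq/\tau)^{-h}\big)\le\gamma n_*+C.$$
Bonferroni's inequality and Proposition 5 yield
$$\liminf_{u\to\infty}\frac{n_*P_T(u)}{T\bar c\,\Pi_*}\ge e^{-\delta}\mathcal J_\delta-C_\delta\gamma.$$
Let $\gamma\to0$ and then $\delta\to0$.

### Part (iii)

Take $\tau=v^{-2/\alpha}$. Locally uniformly, $\Lambda$ converges to $\Lambda_\infty(y)=\frac12|y|^\nu\mathbf 1_{\{\kappa=2\}}$. Also $Y(\tau t)\to Y(0)$ uniformly on $[0,S]$. The expansion of $\chi$ in Lemma 8, together with (14), gives
$$P(\mathcal A([0,S\tau]))\sim\Psi\,Ee^{-\Lambda_\infty(Y(0))}\,E\sup_{[0,S]}e^{W_0}\sim P(\zeta(0)>u)\,E\sup_{[0,S]}e^{W_0}.$$
Put $\Pi=P(\zeta(0)>u)\asymp\Psi$. Since $\zeta\le|X|^\kappa$, both (22) and the second bound in (20) follow from (14) and (15). So the argument of part (i) applies.

Given $O$, the process $W_0$ is the standard Pickands process with time multiplied by $(\sum_{i:\alpha_i=\alpha}a_iO_i^2)^{1/\alpha}$. Dominated convergence identifies the constant. ∎

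## 7. Proof of Corollary 2

Here $h_0=(2/\kappa-1)\alpha/2>\alpha/2$. If $k\alpha>2$, then $h=\alpha/2$ and $R=\emptyset$. Otherwise $h=h_0$ and $d=k$. The three formulas follow by substitution in Theorem 1.

Let $k=\alpha=1$. Condition on $O$ and put $a=\sum_ia_iO_i^2$. Then $W$ is a Brownian motion with variance parameter $2a$ and drift $-a$. Let $\mathbf e$ be an independent exponential time of rate $\lambda$. The process $B$ hits $-y$ before $\mathbf e$ with probability $e^{-|y|\sqrt{2\lambda}/c_1}$. Since $Ee^{W(t)}=1$, the strong Markov property gives
$$E\mathcal H(\mathbf e)=c_1\sqrt{2/\lambda}\;Ee^M,$$
where $M$ is the maximum of $W$ over the zeros of $B$ before $\mathbf e$.

The last such zero $g$ has the Gamma law with shape $1/2$ and rate $\lambda$. Hence, given $O$,
$$Ee^{\theta W(g)}=(1-\theta/\theta_+)^{-1/2}(1-\theta/\theta_-)^{-1/2},\qquad\theta_\pm=\tfrac12\big(1\pm\sqrt{1+4\lambda/a}\big).$$
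Compose $W$ with the inverse local time of $B$ at zero, and kill it when the inverse local time passes $\mathbf e$. This gives a killed Lévy process with terminal value $W(g)$ and supremum $M$.

The Wiener–Hopf factorization [5, Chapter VI] writes the law of the terminal value uniquely as a convolution of driftless infinitely divisible laws on the two half-lines. The positive factor is the law of the supremum. So, given $O$, $M$ is Gamma with shape $1/2$ and rate $\theta_+$, and
$$E[e^M\mid O]=(1-1/\theta_+)^{-1/2}\sim\sqrt{a/\lambda}\qquad(\lambda\to0),$$
uniformly in $O$. Since $\lambda E\mathcal H(\mathbf e)\to\mathcal H$, we obtain $\mathcal H=\sqrt2\,c_1E\sqrt a$. ∎
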